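# The exact price of one-shot private adaptation with block priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $m$ servers holds $n$ observations from a density of unknown smoothness and releases one differentially private message. We determine the optimal adaptive rate under squared $L^2$ loss over Besov balls, for every $m$, $n$ and privacy level $\varepsilon\le1$. Adaptation costs a logarithm at smoothness levels where the private rate is slower than the pooled nonprivate rate and faster than the testing rate of a single server. Away from these levels it is free. The optimal protocol uses a block prior, through which each server locates the effective dimension. The result improves the best known upper bound and corrects a lower bound that asserted a logarithmic price for every $m$.

## 1. Introduction

Sensitive data are often divided among institutions, each of which is willing to publish one private summary. An institution must then decide how to spend its privacy budget without knowing the smoothness of the function being estimated. How much accuracy does this cost? We answer the question for density estimation.

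Specifically, suppose $m$ servers each hold $n$ independent observations from a density $f$ on $[0,1]$. Put $N=mn$ and $\Gamma=mn^2\varepsilon^2$. When the smoothness $\alpha$ is known, the minimax squared $L^2$ risk under federated differential privacy has order
$$r(\alpha)=N^{-2\alpha/(2\alpha+1)}+\Gamma^{-\alpha/(\alpha+1)}$$
[Cai, Chakraborty and Vuursteen (2024, 2025)]. We assume only that $\alpha\in[\alpha_-,\alpha_+]$.

Adaptive private estimators were constructed by Butucea et al. (2020) for $n=1$ and by Lalanne and Gadat (2024) for $m=1$. Both lose logarithmic factors. The closest work is Cai, Chakraborty and Vuursteen (2025). They give a one-shot protocol whose rate is $r(\alpha)$ with $\Gamma$ replaced by $\Gamma/\log N$, and they state a matching lower bound for every $m$.

We show that the answer depends on what a server can detect by itself. Let
$$\mathcal A=\Big\{\alpha\in[\alpha_-,\alpha_+]:\ N^{-2\alpha/(2\alpha+1)}\le\Gamma^{-\alpha/(\alpha+1)}\le n^{-4\alpha/(4\alpha+1)}\Big\}.\tag{1}$$
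The last expression is the squared nonprivate testing rate of Ingster (1987) for $n$ observations. The set $\mathcal A$ is an interval, possibly empty, and we write $|\mathcal A|$ for its length. The optimal adaptive rate is
$$r_\Lambda(\alpha)=N^{-2\alpha/(2\alpha+1)}+(\Gamma/\Lambda)^{-\alpha/(\alpha+1)},\qquad \Lambda\asymp1+|\mathcal A|\log\Gamma.\tag{2}$$
The same protocol attains $r(\alpha)$ away from $\mathcal A$. Since $\Lambda$ can stay bounded even when $m$ grows polynomially, the lower bound with $\log N$ cannot hold for all $m$.

The construction uses smoothed local tests, written in a form modeled on the block prior of Gao and Zhou (2016). They group coefficients into geometrically growing blocks and give each block one latent scale, whose prior probability of being large decays doubly exponentially. Their prior retains the blocks carrying signal and concentrates on the effective dimension, with no logarithmic loss. Our tests, expressed through an on/off analogue of this prior, direct the privacy budget. The main difficulty arises when $n\varepsilon^2<1$. A server may then detect the effective dimension but be unable to disclose it. We show that it can still use this information.

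Several other ingredients have precedents. Local smoothness tests, and thresholds in the number of machines, appear under communication constraints in Szabó and van Zanten (2020, 2022). Sampling from a tilted prior is the exponential mechanism of McSherry and Talwar (2007). Random sign projections are standard in local privacy [Duchi, Jordan and Wainwright (2018)]. Our lower bound combines Fisher information bounds of the kind in Barnes, Chen and Özgür (2020) with Ingster's mixture calculation.

Section 2 presents the prior, the protocol and the main theorems. Section 3 works out several regimes, and Section 4 discusses the earlier lower bound and the scope of the results. All proofs are in Section 5.

### 1.1. Notations

Fix $1/2<\alpha_-\le\alpha_+$, $p\in[2,\infty]$, $q\in[1,\infty]$ and $Q>0$. Let $\{\psi_{jk}:j\ge0,\ k\in B_j\}$ be an orthonormal wavelet basis of $L^2[0,1]$ with regularity exceeding $\alpha_+$ [Cohen, Daubechies and Vial (1993)]. Block $0$ holds the scaling functions. We use
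$$|B_j|\asymp2^j,\qquad \sum_k|\psi_{jk}(x)|\le C_\psi2^{j/2},\qquad \int|\psi_{jk}|\lesssim2^{-j/2},\qquad \int\psi_{jk}=0\quad(j\ge1).$$
Write $\theta_j$ for the coefficients of $f$ in block $j$, and $\|\cdot\|$ for the $\ell^2$ or $L^2$ norm. The Besov ball $\mathcal F_\alpha$ consists of the densities for which the coefficients $\vartheta_j$ of $f-1$ satisfy
$$\big\|\big(2^{j(\alpha+1/2-1/p)}\|\vartheta_j\|_p\big)_j\big\|_q\le Q.$$
There is a constant $Q_0$ such that $\|f\|_\infty\le Q_0$ and $\|\theta_j\|\le Q_02^{-j\alpha}$ on $\mathcal F_\alpha$.

Constants depend only on $\alpha_\pm,p,q,Q$ and the basis. Throughout, $0<\varepsilon\le1$ and $\Gamma$ exceeds a sufficiently large constant. We write $[x]_L$ for $x$ clipped to $[-L,L]$. The letter $\zeta$ denotes fresh independent standard Laplace variables, or vectors of them.

## 2. Main results

### 2.1. Background

In a *one-shot $(\varepsilon,\delta)$-private protocol*, server $s$ computes a transcript $T_s$ from its own data, its own randomness and possibly a public seed. For every value of the seed and all local data sets $x,x'$ differing in one observation,
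$$\mathbb P(T_s\in E\mid x)\le e^\varepsilon\,\mathbb P(T_s\in E\mid x')+\delta\quad\text{for all }E.$$
The estimator is a function of the transcripts and the seed.

Put
$$u=n\varepsilon^2,\qquad \rho_j^2=4^j/\Gamma,\qquad j_\alpha=\frac{\log_2\Gamma}{2\alpha+2}.$$
The quantity $\rho_j^2$ is the privacy error of block $j$ when that block receives the whole budget. It equals $2^{-2j\alpha}$ at $j=j_\alpha$. The two inequalities in (1) are equivalent to $u\le2^{j_\alpha}\le(mu)^{2/3}$.

Set $J^-=\lfloor j_{\alpha_+}\rfloor$, $J=\lceil j_{\alpha_-}\rceil$, and
$$a=\max\{\lceil\log_2u\rceil,J^-\},\qquad b=\min\{\lfloor\tfrac23\log_2(mu)\rfloor,J\},$$
$$A=\max(a,b),\qquad \Lambda=1+(b-a)_+.$$
Since $|dj_\alpha/d\alpha|\asymp\log\Gamma$, this $\Lambda$ has the order stated in (2). Also
$$\Lambda\le1+\tfrac23\Big(\log_2\big[m\min(u,u^{-1/2})\big]\Big)_+\le1+\tfrac23\log_2m.\tag{3}$$

The target error for block $j$ is
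$$V_j=\frac{2^j}N+\omega_j\rho_j^2,\qquad \omega_j=\max\big\{1,\ 2^{J^--j},\ \Lambda2^{-\operatorname{dist}(j,[a,b])}\big\},$$
where the last entry is omitted if $b\le a$. Then $2V_j\le V_{j+1}\le8V_j$. The *effective dimension* corresponds to the level
$$K_\alpha=\min\{j\ge0:2^{-2j\alpha}\le V_j\}\le J.$$

Each observation $x$ is independently rounded to a vector $\xi_j(x)\in\mathbb R^{B_j}$ for each $j$. This vector is $\operatorname{sign}(\psi_{jk}(x))e_k$ with probability $|\psi_{jk}(x)|/(C_\psi2^{j/2})$, and zero with the remaining probability. Under $f\in\mathcal F_\alpha$, each coordinate is nonzero with probability $O(2^{-j})$.

A server forms five disjoint parts of its sample, each of size $n'=\lfloor n/5\rfloor$. The case $n\le4$ is treated in Remark 2.2. Let $Y_j^{(r)}$ be the sum of the rounded vectors in part $r$. Then
$$\mathbb E\,\beta_jY_j^{(r)}=\theta_j,\qquad \beta_j=C_\psi2^{j/2}/n'.$$
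Changing one observation changes $Y_j^{(r)}$ by at most $2$ in $\ell^1$.

### 2.2. The block prior

The prior acts on the levels $\mathcal G=\{j:A<j\le J\}$. With $D=8\alpha_++4$, define
$$\tau_j=2^{(j-A)_+/(6D+8)},\qquad \sigma_j^2=2^{-j}V_j,\qquad \lambda_j=\tau_j^2\sigma_j,$$
$$z_j=n2^{-j/2}V_j,\qquad R_j=\sqrt{nz_j}\big/\tau_j^2.$$
Let $C_*$ be a large constant. Give each $j\in\mathcal G$ an independent gate $g_j\in\{0,1\}$, with prior odds
$$\frac{\Pi(g_j=1)}{\Pi(g_j=0)}=\exp\{-(Q_0^2+1)\tau_j/C_*\}.$$
A server tilts this prior by $\exp(\sum_jg_j\tau_jS_j/C_*)$, where
$$S_j=\frac{\beta_j^2}{V_j}\sum_k[Y^{(1)}_{jk}]_{L_j}[Y^{(2)}_{jk}]_{L_j},\qquad L_j=C_1\Big(\sqrt{n2^{-j}}+\frac{\lambda_j}{\beta_j}\Big),$$
and $C_1$ is a large constant. In the resulting Gibbs posterior the gates are independent. Gate $j$ is on with probability $\gamma_j$, where
$$\operatorname{logit}\gamma_j=\tau_j(S_j-Q_0^2-1)/C_*.$$

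**Theorem 2.1.** *Let $j\in\mathcal G$. Changing one observation changes $\operatorname{logit}\gamma_j$ by at most $C/(C_*\tau_jR_j)$, where $C$ does not depend on $C_*$. Moreover, for $f\in\mathcal F_\alpha$,*
$$\mathbb E(1-\gamma_j)\lesssim\tau_j^{-2D}\quad\text{if }\ \sum_k\min(\theta_{jk}^2,\lambda_j^2)\ge4(Q_0^2+2)V_j,\tag{4}$$
$$\mathbb E\gamma_j\lesssim\tau_j^{-2D}\quad\text{if }\ j\ge K_\alpha.\tag{5}$$

**Remark 2.1.** Properties (4) and (5) play the roles of the prior mass and sieve properties of Gao and Zhou (2016). The first keeps a block whose signal is spread over many coordinates. The second removes blocks beyond the effective dimension. Signals concentrated on a few coordinates will be recovered by a pilot estimator.

### 2.3. The adaptive protocol

Divide $\mathcal G$ into the *hidden* levels $\mathcal H=\{j\in\mathcal G:\varepsilon R_j\le1\}$ and the *open* levels $\mathcal O=\mathcal G\setminus\mathcal H$. By Lemma 5.1, $R_j$ is increasing, so $\mathcal H$ is an initial segment. A server sends the following messages together.

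**1. Pilot messages.** For $j\le J$ it sends $Y_j^{(4)}+C_*s_j\zeta/\varepsilon$, where
$$s_j=2^{(a-j)/2}\ \ (j\le a),\qquad s_j=1\ \ (a<j\le b),\qquad s_j=\tau_j\ \ (j>A).$$
The levels $a<j\le b$ are shared among the servers. Each is assigned its own $\lfloor m/(b-a)\rfloor$ servers, and only those servers send it. This number is positive by (3).

Let $\tilde\theta_j$ be $\beta_j$ times the average of the messages received for level $j$. Part 5 of the data produces an independent copy $\tilde\theta'_j$ in the same way.

**2. Open message.** The server draws $g_j\sim\mathrm{Bernoulli}(\gamma_j)$ for $j\in\mathcal O$. It sends
$$\hat J=\max\big(\{A\}\cup\mathcal H\cup\{j\in\mathcal O:g_j=1\}\big),$$
$$O_j=Y_j^{(3)}+C_*2^{(\hat J-j)/2}\zeta/\varepsilon\qquad(A<j\le\hat J).$$

**3. Hidden message.** For $l\in\mathcal H$ it computes
$$w_l=\gamma_l\prod_{l'\in\mathcal H,\ l'>l}(1-\gamma_{l'}),$$
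the posterior probability that $l$ is the highest hidden gate that is on. It draws independent uniform sign vectors $t_j\in\{-1,1\}^{B_j}$. It sends these vectors and the scalars
$$H_{jl}=w_l\big[\langle t_j,Y_j^{(3)}\rangle\big]_{R_j}+C_*2^{(l-j)/2}\zeta/\varepsilon\qquad(j,l\in\mathcal H,\ j\le l).$$

The center now forms a candidate for each $K\le J$. With superscript $s$ denoting the server, put, for $A<j\le K$,
$$Z_{jK}=\begin{cases}\dfrac{\beta_j}m\displaystyle\sum_s\mathbf 1\{j\le\hat J^s\le K\}\,O_j^s,&K\in\mathcal O,\\[3mm]\dfrac{\beta_j}m\displaystyle\sum_st_j^s\sum_{l=j}^KH^s_{jl},&K\in\mathcal H.\end{cases}$$
The candidate $\hat\theta^K$ equals $\tilde\theta_j$ for $j\le\min(K,A)$ and vanishes for $j>K$. For $A<j\le K$, it is the projection of $Z_{jK}$ onto the box $\prod_k[\tilde\theta_{jk}-\lambda_j,\tilde\theta_{jk}+\lambda_j]$.

Finally, let $\hat K$ minimize
$$\sum_{j\le J}\|\hat\theta_j^K-\tilde\theta'_j\|^2+V_K,$$
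and let $\hat f$ have coefficients $\hat\theta^{\hat K}$.

**Remark 2.2.** If $n\le4$, Lemma 5.1 shows that $\mathcal G$ is empty. Also $m\ge\Gamma/16$ is large. We then take $n'=n$ and compute $\tilde\theta$ and $\tilde\theta'$ from disjoint halves of the servers.

**Theorem 2.2.** *For sufficiently large $C_1$ and $C_*$, the protocol is one-shot and $(\varepsilon,0)$-private. Uniformly over $\alpha\in[\alpha_-,\alpha_+]$,*
$$\sup_{f\in\mathcal F_\alpha}\mathbb E\|\hat f-f\|^2\lesssim V_{K_\alpha}\lesssim r_\Lambda(\alpha).$$
*The bound is $O(r(\alpha))$ whenever $\Lambda=1$ or $\operatorname{dist}(j_\alpha,[a,b])\ge\log_2\Lambda$.*

**Theorem 2.3.** *Let $\delta\le\varepsilon^2/N$. Every one-shot $(\varepsilon,\delta)$-private protocol satisfies*
$$\sup_{\alpha\in[\alpha_-,\alpha_+]}\ \sup_{f\in\mathcal F_\alpha}\frac{\mathbb E\|\hat f-f\|^2}{r_\Lambda(\alpha)}\gtrsim1.$$
*If $\Lambda$ exceeds a constant $\Lambda_0$, then at least $\Lambda/4$ of the integers $j\in(a,b)$ have the following property. The solution $\alpha$ of $2^{j(2\alpha+2)}=\Gamma/\Lambda$ belongs to $\mathcal A$, and*
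$$\sup_{f\in\mathcal F_\alpha}\mathbb E\|\hat f-f\|^2\gtrsim\Lambda^{\alpha/(\alpha+1)}r(\alpha).$$

Together the theorems establish (2). In particular, one protocol attains $r(\alpha)$ for all $\alpha$ if and only if $|\mathcal A|\log\Gamma$ stays bounded.

## 3. Applications

### 3.1. Few servers

By (3), the price $\Lambda$ is always $O(1+\log m)$, however large $n$ is. Adaptation is free whenever
$$m\lesssim\max\{\varepsilon\sqrt n,\ (n\varepsilon^2)^{-1}\}.$$
This includes every bounded number of servers.

### 3.2. Local privacy

Let $n=1$ and $\alpha_-<\alpha_+$. Both inequalities in (1) hold for every $\alpha$, so $\Lambda\asymp\log(N\varepsilon^2)$. This agrees with the rate of Cai, Chakraborty and Vuursteen (2025) when $N\varepsilon^2$ is at least a power of $N$. It is smaller when $\log(N\varepsilon^2)=o(\log N)$.

### 3.3. A phase transition

Let $\varepsilon=n^{-1/2}$, $m=\lceil n^\mu\rceil$ with $\mu>0$, and $\alpha_-<\alpha_+$. The privacy term dominates for every $\alpha$. Up to rounding, (1) reduces to $\mu(4\alpha+1)\ge3$. Hence
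$$\Lambda\asymp\begin{cases}1,&\mu\le3/(4\alpha_++1),\\ \log n,&\mu>3/(4\alpha_++1).\end{cases}$$
In the second case, the protocol still attains $r(\alpha)$ at every fixed $\alpha<(3-\mu)/(4\mu)$ in the range.

## 4. Discussion

### 4.1. The earlier lower bound

Theorem 2.1 of Cai, Chakraborty and Vuursteen (2025), as stated in arXiv:2512.14337, asserts (2) with $\log N$ in place of $\Lambda$ for all $m$. In the first case of Section 3.3, and also for $m=1$ and $\varepsilon=n^{-1/2}$, our risk divided by their rate tends to zero uniformly in $\alpha$. The lower bound in that statement therefore needs a restriction on $(m,n,\varepsilon)$. We make no claim about their pointwise results.

Lemma 5.7 explains the restriction. At a fixed density, all levels compete for one information budget. However, a server can spend that budget differently at different densities. The competition forces a loss only among alternatives that the server cannot distinguish from a common null.

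### 4.2. Why the testing rate is nonprivate

The threshold in (1) does not involve a private testing rate, because a server need not publish its test result. A gate probability changes by at most order $1/R_j$ per observation, and it multiplies a statistic of size at most $R_j$. The product has bounded sensitivity even when $\varepsilon R_j$ is too small for the gate to be disclosed accurately.

The lower bound allows public randomness, but uses conditional independence of the transcripts. It does not cover interactive protocols.

## 5. Proofs of main results

### 5.1. Proof of Theorem 2.1

We first record the sizes of the tuning parameters and the effect of clipping.

**Lemma 5.1.** *For $j\in\mathcal G$,*
$$z_j\ge1,\qquad \tau_j^{3D+4}\lesssim\min(z_j,2^{j/2}),\qquad n\gtrsim2^{3j/2},\qquad R_j\gtrsim\sqrt n.$$
*Moreover, $R_{j+1}/R_j$ is bounded below by a constant greater than one.*

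*Proof.* If $\mathcal G$ is nonempty, then $b<J$, so $mu<2^{3(A+1)/2}$. Therefore
$$z_j\ge n2^{-j/2}\rho_j^2=\frac{2^{3j/2}}{mu}\ge2^{3(j-A-1)/2}.$$
Since $\tau_j^{3D+4}=2^{(j-A)/2}$, the first, second and fourth assertions follow.

For $j\in\mathcal G$ we have $2^j\ge u$, $\omega_j\le\Lambda\le j+1$ and $\rho_j\lesssim2^{-j\alpha_-}$. Thus $V_j\le(1+\Lambda)\rho_j^2\lesssim2^{-j}$, and $n=z_j2^{j/2}/V_j\gtrsim2^{3j/2}$.

Finally, $z_{j+1}\ge\sqrt2z_j$, so $R_{j+1}/R_j\ge2^{1/4-1/(3D+4)}>1$. ∎

Since $j>J^-$ is large, the lemma also gives $L_j,R_j\ge2$.

**Lemma 5.2.** *Let $Y$ be a sum of $n'$ i.i.d. variables in $\{-1,0,1\}$, each with mean $\mu$ and second moment $v$. For fixed $v$ and $L\ge2$, the function $h(\mu)=\mathbb E[Y]_L$ is odd and nondecreasing, and*
$$h(\mu)=(1-\eta)n'\mu,\qquad 0\le\eta\le4(n'v+n'^2\mu^2)/L^2.$$

*Proof.* The probabilities of $\pm1$ are $(v\pm\mu)/2$, so $h$ is odd. If $Y'$ omits one summand, then
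$$h'(\mu)=\frac{n'}2\,\mathbb E\big([Y'+1]_L-[Y'-1]_L\big).$$
This lies between $n'\mathbb P(|Y'|\le L-1)$ and $n'$. Apply Markov's inequality to $Y'^2$ and integrate from $0$ to $\mu$. ∎

*Proof of Theorem 2.1.* One observation changes $S_j$ by at most
$$\frac{2L_j\beta_j^2}{V_j}\lesssim\frac1{\sqrt n\,z_j}+\frac{\tau_j^2}{2^{j/4}\sqrt{nz_j}}\lesssim\frac1{\sqrt{nz_j}}.$$
This proves the sensitivity claim. The Efron–Stein inequality also gives $\operatorname{Var}S_j\lesssim1/z_j$.

Apply Lemma 5.2 to $Y^{(1)}_{jk}$, for which $v\lesssim2^{-j}$ and $n'\mu=\theta_{jk}/\beta_j$. For large $C_1$, we have $\eta\le1/2$ whenever $|\theta_{jk}|\le\lambda_j$. By monotonicity,
$$\tfrac12\min(|\theta_{jk}|,\lambda_j)\le\beta_j\big|\mathbb E[Y_{jk}^{(1)}]_{L_j}\big|\le|\theta_{jk}|.$$
Parts 1 and 2 are independent, so
$$\frac1{4V_j}\sum_k\min(\theta_{jk}^2,\lambda_j^2)\le\mathbb ES_j\le\frac{\|\theta_j\|^2}{V_j}.$$
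Under the condition in (4), $\mathbb ES_j\ge Q_0^2+2$. Under the condition in (5), $\mathbb ES_j\le Q_0^2$. In either case, Chebyshev's inequality bounds the expectation in question by
$$C/z_j+e^{-\tau_j/(2C_*)}\lesssim\tau_j^{-2D}.\qquad∎$$

### 5.2. Proof of Theorem 2.2

We check privacy, bound the risk of the candidate $K_\alpha$, and then show that selection loses only a constant factor.

**Lemma 5.3.** *For large $C_*$, each transcript is $(\varepsilon,0)$-private.*

*Proof.* Condition on the uniform variables used for rounding and on the sign vectors. Shifting a Laplace vector of scale $s$ by $v$ changes its log density by at most $\|v\|_1/s$.

If the changed observation is in part 4 or 5, the privacy loss is at most $(2\varepsilon/C_*)\sum_js_j^{-1}$, summed over the levels this server sends. The sum is bounded, because it includes at most one level in $(a,b]$.

If it is in part 3, the distribution of $\hat J$ is unchanged, and the loss is at most
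$$\frac{2\varepsilon}{C_*}\Big(\sum_{j\le\hat J}2^{-(\hat J-j)/2}+\sum_lw_l\sum_{j\le l}2^{-(l-j)/2}\Big)\lesssim\frac\varepsilon{C_*}.$$

Suppose it is in part 1 or 2. By Theorem 2.1, the open gates contribute at most
$$\sum_{j\in\mathcal O}\frac C{C_*\tau_jR_j}\lesssim\frac\varepsilon{C_*},$$
since $R_j>1/\varepsilon$ on $\mathcal O$. Given $\hat J$, the vectors $O_j$ are unaffected.

For the hidden message, write $\Delta$ for the change. We have $|\Delta w_l|\le\sum_{l'\ge l}|\Delta\gamma_{l'}|$. Geometric growth of $R_j$ bounds the loss by
$$\frac\varepsilon{C_*}\sum_{j\le l}2^{-(l-j)/2}R_j|\Delta w_l|\lesssim\frac\varepsilon{C_*}\sum_lR_l|\Delta\gamma_l|\lesssim\frac\varepsilon{C_*^2}\sum_{l\in\mathcal H}\tau_l^{-1}\lesssim\frac\varepsilon{C_*^2}.$$
Choose $C_*$ so that the total loss is at most $\varepsilon$ in each case. ∎

For the rest of this subsection, fix $f\in\mathcal F_\alpha$.

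**Lemma 5.4.** *For $j\le J$, a unit vector $h$ and fixed $r\ge2$,*
$$\big(\mathbb E|\langle h,\tilde\theta_j-\theta_j\rangle|^r\big)^{1/r}\lesssim\tau_j\sigma_j.$$
*The same bound holds for $\tilde\theta'_j$.*

*Proof.* Let $m_j\gtrsim m/\Lambda$ servers send level $j$. We have $m_jn'\gtrsim2^j$, because $2^J\lesssim N^{2/3}$ and $\Lambda\lesssim\log N$. Also $\mathbb E|\langle h,\xi_j(X)\rangle|^r\lesssim2^{-j}$. Rosenthal's inequality, applied to the sampling and Laplace terms, bounds the square of the left side by
$$C\,2^{-j}\frac m{m_j}\Big(\frac{2^j}N+s_j^2\rho_j^2\Big).$$

- For $j\le a$, we have $m_j\asymp m$ and $2^{a-j}\rho_j^2\le2^{j+1}/N+2^{J^--j}\rho_j^2\lesssim V_j$.
- For $a<j\le b$, we have $2^j/N\le\rho_j^2$ and $\omega_j\ge\Lambda$.
- For $j>A$, we have $m_j=m$ and $s_j=\tau_j$.

Each case gives the bound $C\tau_j^2\sigma_j^2$. ∎

**Lemma 5.5.** *Let $A<j\le K\le J$, and suppose $\|\theta_j\|\le Q_0\tau_j^DV_j^{1/2}$. Then $Z_{jK}=W\theta_j+e$, where $W\in[0,1]$,*
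$$\mathbb E\|e\|^2\lesssim V_j+2^{K-j}\rho_j^2,\qquad \mathbb E(1-W)\le\mathbb E(1-\gamma_j)+\sum_{K<l\le J}\mathbb E\gamma_l.$$

*Proof.* If $K\in\mathcal O$, take $W=m^{-1}\sum_s\mathbf 1\{j\le\hat J^s\le K\}$. The bound on $\mathbb E(1-W)$ is a union bound. Given the gates, $e$ is centered, and
$$\mathbb E\|e\|^2\lesssim\frac{\beta_j^2}m\Big(n'+\frac{2^j2^{K-j}}{\varepsilon^2}\Big)\lesssim\frac{2^j}N+2^{K-j}\rho_j^2.$$

If $K\in\mathcal H$, take $W=\mathbb E\sum_{l=j}^Kw_l$. This is the probability that the highest hidden gate that is on lies in $[j,K]$, so the same union bound applies. Since $R_j\le1/\varepsilon$ and the servers are independent,
$$\mathbb E\|Z_{jK}-\mathbb EZ_{jK}\|^2\lesssim\frac{\beta_j^2|B_j|}m\Big(R_j^2+\frac{2^{K-j}}{\varepsilon^2}\Big)\lesssim2^{K-j}\rho_j^2.$$

It remains to bound the bias. Given $t_j=t$, the scalar $\langle t,Y_j^{(3)}\rangle$ is a sum of i.i.d. variables in $\{-1,0,1\}$. It is independent of the weights $w_l$. Lemma 5.2 gives
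$$\mathbb EZ_{jK}=W\,\mathbb E_t\big[t(1-\eta_t)\langle t,\theta_j\rangle\big],\qquad 0\le\eta_t\le\frac{4\big(n+\langle t,\theta_j\rangle^2/\beta_j^2\big)}{R_j^2}.$$
We have $\mathbb E_t[t\langle t,\theta_j\rangle]=\theta_j$. Bessel's inequality for the coordinates of $t$, followed by Khintchine's inequality, yields
$$\begin{aligned}\|\mathbb EZ_{jK}-W\theta_j\|&\le\big(\mathbb E_t\,\eta_t^2\langle t,\theta_j\rangle^2\big)^{1/2}\lesssim\|\theta_j\|\,\frac{n+\|\theta_j\|^2/\beta_j^2}{R_j^2}\\&\lesssim V_j^{1/2}\Big(\frac{\tau_j^{D+4}}{z_j}+\frac{\tau_j^{3D+4}}{2^{j/2}}\Big)\lesssim V_j^{1/2}.\end{aligned}$$
The last step uses Lemma 5.1. ∎

**Lemma 5.6.** *For $K=K_\alpha$, $\ \mathbb E\|\hat\theta^K-\theta\|^2\lesssim V_K$.*

*Proof.* Levels above $K$ contribute $O(2^{-2K\alpha})=O(V_K)$. By Lemma 5.4, each level $j\le\min(K,A)$ contributes $O(V_j)$.

Now let $A<j\le K$. Projection onto an interval is a contraction, so
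$$|\hat\theta^K_{jk}-\theta_{jk}|\le\min\{|Z_{jK,k}-\theta_{jk}|,2\lambda_j\}+\big(|\tilde\theta_{jk}-\theta_{jk}|-\lambda_j\big)_+.\tag{6}$$
The last term has second moment at most $\mathbb E|\tilde\theta_{jk}-\theta_{jk}|^4/\lambda_j^2\lesssim\sigma_j^2$. Summed over $k$, it contributes $O(V_j)$.

If $V_K>\tau_j^8V_j$, the first term contributes at most $C2^j\lambda_j^2=C\tau_j^4V_j\le C\sqrt{V_jV_K}$.

Otherwise $2^{K-j}\le\tau_j^8$, and
$$\|\theta_j\|\le Q_02^{(K-j)\alpha}V_K^{1/2}\le Q_0\tau_j^DV_j^{1/2}.$$
Lemma 5.5 then bounds the contribution of the first term in (6) by a constant times
$$V_j+2^{K-j}\rho_j^2+\mathbb E\sum_k\min\{(1-W)^2\theta_{jk}^2,\lambda_j^2\}.$$
If the condition in (4) fails, the last sum is $O(V_j)$. If it holds, (4) and (5) give $\mathbb E(1-W)\lesssim\tau_j^{-2D}$. The expected sum is then at most $\|\theta_j\|^2\,\mathbb E(1-W)\lesssim V_j$.

Finally, $\sum_{j\le K}\big(V_j+\sqrt{V_jV_K}+2^{K-j}\rho_j^2\big)\lesssim V_K$. ∎

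*Proof of Theorem 2.2.* Write $K_*=K_\alpha$. Let $U_K$ be the inner product of $\tilde\theta'-\theta$ with the unit vector in the direction $\hat\theta^K-\hat\theta^{K_*}$, and put $U_K=0$ if this difference vanishes. The direction is independent of $\tilde\theta'$ and involves only levels up to $\bar K=\max(K,K_*)$. Since $\sigma_j$ is nondecreasing, Lemma 5.4 gives
$$(\mathbb E|U_K|^{16})^{1/16}\lesssim\sum_{j\le\bar K}\tau_j\sigma_j\lesssim2^{-\bar K/4}V_{\bar K}^{1/2}.\tag{7}$$

The definition of $\hat K$ implies
$$\|\hat\theta^{\hat K}-\theta\|^2+V_{\hat K}\le\|\hat\theta^{K_*}-\theta\|^2+V_{K_*}+2U_{\hat K}\|\hat\theta^{\hat K}-\hat\theta^{K_*}\|.$$
Using $2xy\le4x^2+y^2/4$, we obtain
$$\tfrac12\|\hat\theta^{\hat K}-\theta\|^2\le\tfrac32\|\hat\theta^{K_*}-\theta\|^2+V_{K_*}+\sum_K(4U_K^2-V_K)_+.$$
By (7), the terms with $K\le K_*$ have total expectation $O(V_{K_*})$. For $K>K_*$,
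$$\mathbb E(4U_K^2-V_K)_+\le\frac{\mathbb E(4U_K^2)^8}{V_K^7}\lesssim2^{-4K}V_K\le2^{-K}V_0.$$
Together with Lemma 5.6, this bounds the risk by $CV_{K_\alpha}$.

Since $V_{j+1}\le8V_j$, we have $V_{K_\alpha}\lesssim\min_K(2^{-2K\alpha}+V_K)$. Moreover,
$$V_K\le2^K/N+\Lambda\rho_K^2+\rho_{J^-}^2,\qquad \rho_{J^-}^2\le\Gamma^{-\alpha/(\alpha+1)}.$$
Taking $2^K\asymp\min\{N^{1/(2\alpha+1)},(\Gamma/\Lambda)^{1/(2\alpha+2)}\}$ gives $r_\Lambda(\alpha)$.

For the last assertion, the case $\Lambda=1$ is immediate. Otherwise take
$$K=\big\lfloor\min\{j_\alpha,\ (\log_2N)/(2\alpha+1)\}\big\rfloor.$$
If the second entry is smaller, then $K\le j_\alpha<\log_2u\le a$. Thus in either case $\operatorname{dist}(K,[a,b])\ge\log_2\Lambda-1$. It follows that $V_K\lesssim2^K/N+\rho_K^2+\rho_{J^-}^2$, which gives $r(\alpha)$. Privacy was proved in Lemma 5.3. ∎

### 5.3. Proof of Theorem 2.3

The following lemma shows that the levels share one budget, up to a term measuring local detectability.

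**Lemma 5.7.** *Let $\delta\le\varepsilon^2/N$. For $1\le j\le J$, fix $\alpha_j\in[\alpha_-,\alpha_+]$ and $0<d_j\le2^{-j\alpha_j}$. For every one-shot $(\varepsilon,\delta)$-private protocol there are $\pi_j\ge0$, with $\sum_j\pi_j\le1$, such that*
$$\sup_{f\in\mathcal F_{\alpha_j}}\mathbb E\|\hat f-f\|^2\gtrsim\min\Big\{d_j^2,\ \frac{\rho_j^2}{\pi_j+\min(1,\,n2^{-j/2}d_j^2)}\Big\}.$$

*Proof.* **Priors.** At level $j$, let $f_\theta=1+\sum_k\theta_k\psi_{jk}$. The $\theta_k$ are independent, with density $h^{-1}\cos^2(\pi x/2h)$ on $[-h,h]$, where $h=c_0d_j2^{-j/2}$. For a small constant $c_0$, we have $f_\theta\in\mathcal F_{\alpha_j}$ and $f_\theta\ge1/2$.

We may assume that the transcripts take finitely many values. Indeed, truncating the estimated coefficients to $[-1,1]$ does not increase the $J$ Bayes risks. Under the average of the $J$ joint laws, these bounded coefficients are $L^2$ limits of functions that depend on each transcript through a finite partition. Coarsening preserves privacy and changes the Bayes risks arbitrarily little.

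We suppress the public seed. The pointwise bounds below hold conditionally on it, and expectations include it.

**A common budget.** Fix a server $s$, an index $i$ and the other observations $x_{-i}$. Let $\nu(t\mid x)$ be the probability of transcript $t$ when observation $i$ equals $x$. Put $\bar\nu(t)=\int\nu(t\mid x)\,dx$, and define
$$F_{sij}(x_{-i})=\sum_t\sum_k\frac{\langle\psi_{jk},\nu(t\mid\cdot)\rangle^2}{\bar\nu(t)},$$
omitting terms with $\bar\nu(t)=0$.

Let $\tilde\nu$ be $\nu$ clipped to $[e^{-\varepsilon}\bar\nu,e^\varepsilon\bar\nu]$, and let $\nu_0=\nu-\tilde\nu$. Averaging the privacy inequalities over one of the two values of observation $i$ gives $\sum_t|\nu_0(t\mid x)|\le2\delta$. Also $\|\nu_0(t\mid\cdot)\|_1\le2\bar\nu(t)$.

The wavelets with $j\ge1$ have integral zero. Hence Bessel's inequality and the bound on $\sum_k|\psi_{jk}|$ give
$$\sum_{j\ge1,\,k}\langle\psi_{jk},\tilde\nu(t\mid\cdot)\rangle^2\le(e^\varepsilon-1)^2\bar\nu(t)^2,$$
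$$\sum_k\langle\psi_{jk},\nu_0(t\mid\cdot)\rangle^2\le2C_\psi^22^j\,\bar\nu(t)\,\|\nu_0(t\mid\cdot)\|_1.$$
Divide by $\bar\nu(t)$ and sum. Since $2^J\lesssim N$,
$$\sum_{j=1}^JF_{sij}(x_{-i})\le C(\varepsilon^2+2^J\delta)\le C_2\varepsilon^2.\tag{8}$$
Let $\mathbb E_0$ refer to uniform observations, and set
$$\pi_j=(C_2N\varepsilon^2)^{-1}\sum_{s,i}\mathbb E_0F_{sij}.$$
By (8), $\sum_j\pi_j\le1$.

**Fisher information.** Let $P_\theta(t)$ be the law of $T_s$, and write $\nu_i$ for the kernel above. Then
$$\partial_kP_\theta(t)=\sum_i\mathbb E_\theta\langle\psi_{jk},\nu_i(t\mid\cdot)\rangle,\qquad P_\theta(t)\ge\tfrac12\mathbb E_\theta\bar\nu_i(t)\quad\text{for each }i.$$
Two applications of Cauchy–Schwarz show that
$$\sum_{t,k}\frac{(\partial_kP_\theta(t))^2}{P_\theta(t)}\le2n\sum_i\mathbb E_\theta F_{sij}(X_{-i}).\tag{9}$$

Let $M_j$ be the law of $X_{-i}$ averaged over the prior, and let $M_0$ be the uniform law. For an independent copy $\theta'$, symmetry of the prior gives
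$$1+\chi^2(M_j,M_0)=\mathbb E(1+\langle\theta,\theta'\rangle)^{n-1}\le\exp(n^2|B_j|h^4/2).$$
Therefore
$$\operatorname{TV}(M_j,M_0)\lesssim v_j:=\min(1,\,n2^{-j/2}d_j^2).$$
By (8), $0\le F_{sij}\le C_2\varepsilon^2$. Replacing $M_j$ by $M_0$ thus changes its expectation by $O(\varepsilon^2v_j)$.

Fisher information adds over the conditionally independent servers. Averaging (9) over the prior shows that the information matrix $I(\theta)$ of the whole protocol satisfies
$$\mathbb E\operatorname{tr}I(\theta)\lesssim\Gamma(\pi_j+v_j).$$

The van Trees inequality [Gill and Levit (1995)] bounds the Bayes risk of coordinate $k$ below by $(\mathbb EI_{kk}+\pi^2/h^2)^{-1}$. Here $\pi^2/h^2$ is the Fisher information of the prior. Summing over $k$ and applying Jensen's inequality bounds the total Bayes risk below by
$$\frac{|B_j|^2}{\mathbb E\operatorname{tr}I(\theta)+|B_j|\pi^2/h^2}\gtrsim\frac{4^j}{\Gamma(\pi_j+v_j)+4^j/d_j^2}.\tag{10}$$
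This proves the lemma. ∎

*Proof of Theorem 2.3.* First fix $\alpha$. Apply Lemma 5.7 with $j=\lfloor j_\alpha\rfloor$ and $d_j=2^{-j\alpha}$. The maximal risk is at least a constant times $\Gamma^{-\alpha/(\alpha+1)}$.

The full data have information trace at most $2N|B_j|$. Using this in the left side of (10), with $2^j\asymp N^{1/(2\alpha+1)}$ and $d_j=2^{-j\alpha}$, gives the lower bound $cN^{-2\alpha/(2\alpha+1)}$. Thus the maximal risk is at least $c\,r(\alpha)$. This proves the theorem when $\Lambda\le\Lambda_0$.

Now let $\Lambda>\Lambda_0$. For large $\Lambda_0$, the set
$$\mathcal J=\{j:a<j<b-2\log_2\Lambda\}$$
has at least $\Lambda/2$ elements. For $j\in\mathcal J$, define $d_j$ and $\alpha_j$ by
$$d_j^2=2^{-2j\alpha_j}=\Lambda\rho_j^2.$$
Equivalently, $2^{j(2\alpha_j+2)}=\Gamma/\Lambda$. The inequalities $j>J^-$ and $j<J-2\log_2\Lambda$ give $\alpha_j\in[\alpha_-,\alpha_+]$. Also $a<j\le j_{\alpha_j}\le j+\frac13\log_2\Lambda<b$, so $\alpha_j\in\mathcal A$.

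For these levels,
$$n2^{-j/2}d_j^2=\frac{\Lambda2^{3j/2}}{mu}\le\Lambda2^{-3(b-j)/2}\le\Lambda^{-2}.$$
Apply Lemma 5.7, with any admissible choices at the other levels. At most $\Lambda/4$ of the weights $\pi_j$ exceed $4/\Lambda$. Hence at least $\Lambda/4$ levels in $\mathcal J$ satisfy
$$\sup_{f\in\mathcal F_{\alpha_j}}\mathbb E\|\hat f-f\|^2\gtrsim\Lambda\rho_j^2=(\Gamma/\Lambda)^{-\alpha_j/(\alpha_j+1)}.$$
Since $\alpha_j\in\mathcal A$, the right side has the same order as both $r_\Lambda(\alpha_j)$ and $\Lambda^{\alpha_j/(\alpha_j+1)}r(\alpha_j)$. ∎

## References

Barnes, L. P., Chen, W.-N. and Özgür, A. (2020). Fisher information under local differential privacy. *IEEE J. Sel. Areas Inf. Theory* **1**.

Butucea, C., Dubois, A., Kroll, M. and Saumard, A. (2020). Local differential privacy: Elbow effect in optimal density estimation and adaptation over Besov ellipsoids. *Bernoulli* **26**.

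Cai, T. T., Chakraborty, A. and Vuursteen, L. (2024). Optimal federated learning for nonparametric regression with heterogeneous distributed differential privacy constraints. Preprint.

Cai, T. T., Chakraborty, A. and Vuursteen, L. (2025). The cost of adaptation under differential privacy: Optimal adaptive federated density estimation. arXiv:2512.14337.

Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. *Appl. Comput. Harmon. Anal.* **1**.

Duchi, J. C., Jordan, M. I. and Wainwright, M. J. (2018). Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* **113**.

Gao, C. and Zhou, H. H. (2016). Rate exact Bayesian adaptation with modified block priors. *Ann. Statist.* **44** 318–345.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1**.

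Ingster, Yu. I. (1987). Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics. *Theory Probab. Appl.* **31**.

Lalanne, C. and Gadat, S. (2024). Privately learning smooth distributions on the hypercube by projections. *Proc. ICML*.

McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. *Proc. FOCS*.

Szabó, B. and van Zanten, H. (2020). Adaptive distributed methods under communication constraints. *Ann. Statist.* **48**.

Szabó, B. and van Zanten, H. (2022). Distributed function estimation: Adaptation using minimal communication. *Math. Stat. Learn.* **5**.
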